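\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\ep{\varepsilon}
\def\bep{\bar\varepsilon}
\def\bn{\bar n}
\def\la{\lambda/\alpha}
\def\am{\alpha/\mu}
\def\lm{\lambda/\mu}
\def\wt{{\rm wt}}
\def\sU{\mathsf{U}}
\def\sD{\mathsf{D}}

\begin{document}

\title{Skew Littlewood identities for ribbon tableaux and sign-imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Kim's generating function for the weighted sum of skew standard
domino tableaux to semistandard ribbon tableaux of every ribbon length $r$.
The result is a pair of skew Littlewood identities for LLT polynomials, whose
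weights are monomials in $r$ variables commuting up to powers of $-q$. We prove
that these two identities account for every statistic that is a sum over cells
and satisfies such an identity. We also extend Kim's generating function for
sign-imbalance from skew shapes of even size to skew shapes of every size.
\end{abstract}

\maketitle

\section{Introduction}

The LLT polynomial $G_{\lm}(X;q)$ is the generating function for semistandard
$r$-ribbon tableaux of shape $\lm$, in which $q$ records the total height of
the ribbons. It was introduced by Lascoux, Leclerc and Thibon \cite{LLT}. Its
Cauchy identity is known for every $r$, by work of Kashiwara, Miwa and Stern
\cite{KMS}, Lam \cite{LamH,LamR} and van Leeuwen \cite{vL}. For $r=2$,
Kirillov, Lascoux, Leclerc and Thibon \cite{KLLT} found Littlewood identities,
that is, product formulas for sums of $G_\lambda$ over shapes. Lam \cite{LamG}
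refined them by weights on the shape, and he asked in \cite{LamH} for an
extension to longer ribbons.

The weights matter because of sign-imbalance. Let $I_{\lm}$ be the sum of the
signs of the standard Young tableaux of shape $\lm$. Let $v$, $h$ and $d$ count
the cells of a shape lying in an even row, in an even column, and in both. Put
\begin{align*}
F_n^\alpha&=\sum_{\la\vdash n}x^{v(\la)}y^{h(\la)}z^{d(\la)}I_{\la},\\
F_{-n}^\alpha&=\sum_{\am\vdash n}(-x)^{-v(\am)}y^{-h(\am)}z^{-d(\am)}I_{\am}.
\end{align*}
Stanley \cite{St} conjectured that $F_n^\emptyset=(x+y)^{\lfloor n/2\rfloor}$,
and Lam \cite{LamG} and Sj\"ostrand \cite{Sj} proved it.

Kim \cite{Kim} treated an arbitrary inner shape $\alpha$. Let $f_r^{\lm}(q)$
count standard $r$-ribbon tableaux by total height (Kim's $q$ is our $q^2$),
and let $w(\lambda)=a^{|\lambda|/2-v(\lambda)}b^{|\lambda|/2-h(\lambda)}$. He
proved \cite[Corollary 3.12]{Kim} that
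\begin{equation}\label{kim1}
\sum_{n\ge0}\frac{t^n}{n!}\sum_{\la\vdash2n}w(\lambda)f_2^{\la}(q)
=e^{(a+qb)t+(1+q^2)t^2/2}
\sum_{n\ge0}\frac{t^n}{n!}\sum_{\am\vdash2n}w(\mu)f_2^{\am}(q).
\end{equation}
The case $q^2=-1$ is his sign-imbalance theorem \cite[Theorem 4.9]{Kim}:
\begin{equation}\label{kim2}
\sum_{n\ge0}F_{2n}^\alpha\frac{t^n}{n!}
=e^{(x+y)t}\sum_{n\ge0}F_{-2n}^\alpha\frac{(x^2y^2zt)^n}{n!}.
\end{equation}
For odd sizes he gave a recurrence, and a closed formula when $\alpha$ is a
staircase.

In this paper we extend Eq.~\eqref{kim1} to all ribbon lengths and to
semistandard tableaux. For each $r\ge2$ and $\ep\in\{1,-1\}$ we define a
monomial $W(\lambda)$ in $r$ variables that commute up to powers of $-q$.
Theorem~\ref{main} states that
$$\sum_\lambda W(\lambda)G_{\la}(X;q)=\Omega(X)\sum_\mu W(\mu)G_{\am}(X;q)$$
for an explicit product $\Omega(X)$ independent of $\alpha$. The case $r=2$,
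$\ep=1$ contains both Eq.~\eqref{kim1} and Lam's weighted identity. To our
knowledge the cases $r\ge3$ are new, and so is the case $r=2$, $\ep=-1$. The
identity without weights is much easier, since it follows at once from the
Cauchy identity; see the remark ending Section~\ref{opt}.

We then show that the weights cannot be refined by any other sum over cells.
Theorem~\ref{class} determines all such statistics for which the identity
holds, even in degree one and even after the weights are changed by arbitrary
signs and powers of $q$. It also shows that signs are unavoidable for $r\ge3$.
The most direct analogue of Eq.~\eqref{kim1}, with one free parameter for each
height, is false for every $r\ge3$ (Proposition~\ref{nogo}). We do not classify
statistics that are not sums over cells. Proposition~\ref{pos} shows that one
of them gives a further identity.

Our proofs are algebraic. They use the description of half-vertex operators as
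transfer matrices due to Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG}.
Reflection matrices have been used to prove Littlewood identities for other
symmetric functions, for example in \cite{WZ,GK}, and reflection matrices with
noncommuting entries occur in the theory of integrable matrix product states
\cite{PPV}. What we supply are the weights and the matrices for ribbons.

Section~\ref{pre} recalls ribbon operators and defines $W$.
Section~\ref{little} proves the Littlewood identity. Section~\ref{si} gives the
counterpart of Eq.~\eqref{kim2} for odd sizes and every $\alpha$.
Section~\ref{opt} contains the classification.

\section{Preliminaries}\label{pre}

Throughout, $r\ge2$ is fixed, $q$ is an indeterminate and $\omega=-q$. The
symbol $[S]$ is $1$ if the statement $S$ is true and $0$ otherwise.

\subsection{Beads and ribbon tableaux}
The \emph{content} of the cell $(i,j)$ is $j-i$. We represent a partition
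$\lambda$ by placing a \emph{bead} on each \emph{site} $\lambda_i-i\in\Z$,
$i\ge1$. If $\ell(\lambda)$ is the number of parts, then all sites less than
$-\ell(\lambda)$ are occupied. Let $\eta_s\in\{0,1\}$ be the number of beads on
$s$. Put $N_e=\sum_{s\ge e}\eta_s$, let $n_e\in\{0,1\}$ be its parity, and put
$\bn_e=1-n_e$ and $\sigma_e=(-1)^{n_e}$. Adding the cell $(i,j)$ raises
$N_{j-i}$ from $i-1$ to $i$ and changes no other $N_e$. Moving a bead between
sites $l<k$ changes $n_e$ exactly for $l<e\le k$.

Adding an $r$-ribbon means moving a bead from a site $s$ to an empty site
$s+r$. The \emph{height} of the ribbon, its number of rows minus one, is the
number of beads passed. Let $u_s$ be the linear operator on partitions that
makes this move and multiplies by $q^{\rm height}$, and gives $0$ if the move
is impossible. Then \cite{LamR}
\begin{equation}\label{urel}
u_su_{s'}=u_{s'}u_s\quad(s-s'>r),\qquad
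u_su_{s'}=q^2u_{s'}u_s\quad(0<s-s'<r).
\end{equation}
The operator
$$U(x)=\cdots(1+xu_1)(1+xu_0)(1+xu_{-1})\cdots$$
adds a horizontal ribbon strip, and $G_{\lm}(X;q)$ is the coefficient of
$\lambda$ in $\prod_iU(x_i)\,\mu$. We write $S^*$ for the transpose of an
operator $S$. We use the following result of \cite{KMS}, in the form given in
\cite{LamR}: one has $U(x)=\exp\sum_{k\ge1}P_kx^k/k$, where
\begin{equation}\label{heis}
P_kP_l=P_lP_k,\qquad P_k^*P_l-P_lP_k^*=[k=l]\,k\sum_{h=0}^{r-1}q^{2hk}.
\end{equation}
In particular $\prod_iU(x_i)=\exp\sum_kP_k\,p_k/k$, where the $p_k$ are the
power sums of $X$, and
\begin{equation}\label{cauchy}
U^*(x)U(x')=\prod_{h=0}^{r-1}\frac1{1-q^{2h}xx'}\;U(x')U^*(x).
\end{equation}
Functions on partitions are always extended linearly.

\subsection{The weight of a partition}
Fix $\ep\in\{1,-1\}$ and put $\bep=(-1)^r\ep$. Let $\chi(j)=\ep^{j/r}$ if
$r\mid j$, and $\chi(j)=0$ otherwise. For an invertible element $Z$ write
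$\iota(Z)=\omega^{-1}Z^{-1}$, so that $\iota(\iota(Z))=Z$. Let $\A$ be the
$\Z[q^{\pm1}]$-algebra with invertible generators $y_e$, $e\in\Z$, and
relations
\begin{equation}\label{rel}
y_ey_f=\omega^{\chi(f-e-1)-\chi(f-e+1)}y_fy_e,\qquad
y_{e+r}=\begin{cases}y_e,&\text{if }\ep=1,\\
\iota(y_e),&\text{if }\ep=-1.\end{cases}
\end{equation}
The exponent is antisymmetric in $e,f$, and it is multiplied by $\ep$ when $e$
or $f$ is shifted by $r$. Hence $\A$ is a quantum torus with basis
$y_1^{m_1}\cdots y_r^{m_r}$, $m_i\in\Z$. For example, if $\ep=1$ and $r\ge3$,
then indices are read modulo $r$, $y_ey_{e+1}=-qy_{e+1}y_e$, and nonadjacent
generators commute. If $\ep=1$ and $r=2$, then $\A$ is commutative.

Products over $e$ are taken in increasing order from left to right. We define
the \emph{weight} of $\lambda$ by
$$W(\lambda)=\Bigl(\prod_{e>s}y_e^{n_e(\emptyset)}\Bigr)^{-1}
\prod_{e>s}y_e^{n_e(\lambda)},$$
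which is the same for all $s\le-\ell(\lambda)$. Here $n_e(\emptyset)=1$ exactly
when $e$ is negative and odd. Up to a power of $-q$, the weight is
$\prod_{(i,j)\in\lambda}y_{j-i}^{(-1)^{i-1}}$.

For $s\le k$ put $Y_{s,k}=y_{s+1}\cdots y_k$ and $Y_{k,s}=Y_{s,k}^{-1}$, so
that $Y_{s,k}Y_{k,l}=Y_{s,l}$ always.

\begin{lem}\label{alg}
Let $g_e(s)=\chi(s-e)+\chi(s-e+1)$.
\begin{enumerate}
\item $y_eY_{s,k}y_e^{-1}=\omega^{g_e(s)-g_e(k)}Y_{s,k}$ for all $e,s,k$.
\item If $\ep=1$, then $Y_{s,s+r}$ is central and independent of $s$.
\item If $\ep=-1$, then $Y_{s,s+2r}=1$, and $Y_{s+r,k+r}=\iota(Y_{s,k})$ for
$0<k-s<r$.
\end{enumerate}
\end{lem}
\begin{proof}
The exponent in Eq.~\eqref{rel} is $g_e(f-1)-g_e(f)$, which gives (1). For
$\ep=1$ this shows that $Y_{s,s+r}$ is central, and
$Y_{s+1,s+r+1}=y_{s+1}^{-1}Y_{s,s+r}y_{s+1}$. For $\ep=-1$ and $0<m=k-s\le r$
we have $Y_{s+r,k+r}=\omega^{-m}y_{s+1}^{-1}\cdots y_k^{-1}$. Reversing the
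order of the factors produces $\omega^{m-1}$ if $m<r$ and $\omega^r$ if $m=r$.
\end{proof}

We define
$$a=[\ep=1]\,W((r)),\qquad b=[\bep=1]\,W((1^r)).$$
Since $W((r))=Y_{-1,r-1}$, the element $a$ is central.

\begin{lem}\label{col}
If $\bep=1$, then $b$ is central and $W((1^{pr}))=b^p$. If $\bep=-1$, then
$W((1^{pr}))=1$ for even $p$.
\end{lem}
\begin{proof}
Let $O$ and $E$ be the products of $y_e$ over the odd and the even $e$ with
$-j<e\le0$. Then $W((1^j))=O^{-1}E$ and
$W((1^{j+1}))=O^{-1}y_{-j}^{(-1)^j}E$. The exponents in Eq.~\eqref{rel}
telescope to give $y_{-j}E=\omega^{[j\text{ odd}]-\chi(j+1)}Ey_{-j}$. Thus
$$W((1^{j+1}))=W((1^j))\,\omega^{(-1)^{j+1}\chi(j+1)}\hat y_j,\qquad
\hat y_j=\iota^j(y_{-j}),$$
and so $W((1^{pr}))=\omega^{\bep+\bep^2+\cdots+\bep^p}\hat y_0\cdots\hat y_{pr-1}$.
Replacing $\ep$ by $\bep$ turns $\chi(j)$ into $(-1)^j\chi(j)$. It follows that
the $\hat y_j$ satisfy Eq.~\eqref{rel} for $\bep$. They generate $\A$, so
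Lemma~\ref{alg} applied to them finishes the proof.
\end{proof}

\section{A skew Littlewood identity for ribbon tableaux}\label{little}

This section is devoted to our main theorem.

\begin{thm}\label{main}
Let $r\ge2$ and $\ep\in\{1,-1\}$, and let $\alpha$ be any partition. Then
$$\sum_\lambda W(\lambda)G_{\la}(X;q)=\Omega(X)\sum_\mu W(\mu)G_{\am}(X;q),$$
where
$$\Omega(X)=\prod_i\frac{1+q^{r-1}bx_i}{1-ax_i}\;
\prod_{0\le h<r}\prod_{i<j}\frac1{1-q^{2h}x_ix_j}
\prod_{\substack{0\le h<r\\(-1)^h=-\ep}}\prod_i\frac1{1-q^{2h}x_i^2}.$$
\end{thm}

\begin{example}
Let $r=3$, $\ep=1$ and $\alpha=\emptyset$. Then $a=y_0y_1y_2$ and $b=0$. We
have $W((2,1))=y_2^{-1}y_0y_1$ and $W((1^3))=y_2^{-1}y_1y_0=-q^{-1}W((2,1))$.
So the coefficient of $x_1$ on the left is $W((3))+qW((2,1))+q^2W((1^3))=a$.
\end{example}

\subsection{Jumps}
It is easier to work with $T(x)=U(x)U(q^2x)^{-1}$ than with $U(x)$.

A \emph{jump} of $\alpha$ is an interval $[l,k]$ with $l<k$, $r\mid k-l$ and
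$\eta_l\ne\eta_k$. To perform it is to move the bead from one end to the other.
It is \emph{rightward} if $\eta_l=1$ and \emph{leftward} otherwise. Its
\emph{value} is $(1-q^2)x^{(k-l)/r}$ times a factor for each bead strictly
between $l$ and $k$. This factor is $-q^2$ if the site of the bead is congruent
to $l$ modulo $r$, and $q$ otherwise. The next lemma is a form of
\cite[Theorem A]{BBBG}. We give a direct proof.

\begin{lem}\label{jump}
$T(x)\alpha$ is the sum, over all sets of pairwise disjoint rightward jumps of
$\alpha$, of the product of their values times the partition obtained by
performing them. The same holds for $T^*(x)\alpha$ with leftward jumps.
\end{lem}
\begin{proof}
Fix $s_0$ and keep only $u_{s_0},\dots,u_s$ in $T(x)$. The resulting operators
satisfy $T_s=(1+xu_s)T_{s-1}(1-q^2xu_s)$. Encode a set of disjoint jumps by the
union $J$ of the progressions $\{l,l+r,\dots,k-r\}$. We show by induction that
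$T_s=\sum_JT_J$, summed over the subsets of $\{s_0,\dots,s\}$ with all gaps at
least $r$, where $T_J$ is a polynomial in the $u_j$, $j\in J$, acting as
stated.

Suppose $T_J$ occurs in $T_{s-1}$. We have $u_sT_Ju_s=0$, because $T_J$ cannot
vacate the site $s+r$. Consider $xu_sT_J-q^2xT_Ju_s$. If all elements of $J$
are less than $s-r$, it is $(1-q^2)xu_sT_J$ and starts a new jump. If
$s-r<\max J<s$, it vanishes by Eq.~\eqref{urel}, since each $u_j$, $j\in J$,
occurs once in every monomial of $T_J$. If $\max J=s-r$, it extends the last
jump from $s$ to $s+r$. In that case the first term acts when $\eta_s=0$ and
the second when $\eta_s=1$, and they give the stated factors. This completes
the induction. Now let $s_0\to-\infty$ and $s\to\infty$. The claim for $T^*$
follows by transposing.
\end{proof}

For the rest of this subsection and the next, fix $\alpha$, and let
$\eta_s,n_e,\sigma_e$ refer to $\alpha$. For each site $s$ we define a column
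vector $A(s)$ over $\A[[x]]$, indexed by $*,s,s+1,\dots,s+r-1$.

The entry $A_*(s)$ is a sum over the sets of disjoint rightward jumps contained
in $[s,\infty)$. A set contributes the product of its values times
$\prod_{e>s}y_e^{n'_e}$. Here $n'_e=\bn_e$ if one of the jumps contains both
$e-1$ and $e$, and $n'_e=n_e$ otherwise. The entry $A_k(s)$ is the same sum,
except that the set also has an \emph{unfinished} jump $[s,k+pr]$, where
$p\ge0$ and the site $k+pr$ is empty. Its value is $x^p$ times a factor for
each bead in $[s,k+pr)$, namely $-q^2$ on a site congruent to $k$ and $q$ on
any other site. Define $B(s)$ in the same way with leftward jumps, the site
$k+pr$ now being occupied.

Let $\Delta_e$ be the diagonal matrix with $y_e^{n_e}$ in position $*$ and
$y_e^{\bn_e}$ elsewhere. Separating the cases at the site $s$ gives
\begin{equation}\label{rec}
A(s)=L_{\eta_s}\Delta_{s+1}A(s+1),\qquad B(s)=M_{\eta_s}\Delta_{s+1}B(s+1).
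\end{equation}
Here $L_\eta$ and $M_\eta$ multiply the entries indexed by $s<k<s+r$ by
$q^\eta$. On the rows $*,s$ and the columns $*,s+r$ they are
\begin{align*}
L_0&=\begin{pmatrix}1&0\\1&x\end{pmatrix},&
L_1&=\begin{pmatrix}1&(1-q^2)x\\0&-q^2x\end{pmatrix},\\
M_0&=\begin{pmatrix}1&(1-q^2)x\\0&x\end{pmatrix},&
M_1&=\begin{pmatrix}1&0\\1&-q^2x\end{pmatrix}.
\end{align*}

\subsection{Reflection matrices}
We now construct matrices that intertwine the two recurrences. Let
$\theta=-q^2$ if $\ep=1$, and $\theta=1$ if $\ep=-1$. For a site $s$, called
the \emph{base}, and for $\sigma=\pm1$, put
$$\phi_k^\sigma=Y_{s,k}^{\sigma}+\theta xY_{s,k-r}^{\sigma},\qquad
\psi_k^\sigma=Y_{s,k-r}^{-\sigma}+\theta xY_{s,k}^{-\sigma}.$$
Write $\rho=Y_{s,s+r}^\sigma$. The first four rows of the following table come
from Lemma~\ref{alg}, and the last two define $\kappa^\sigma$ and
$\delta^\sigma$.
$$\begin{array}{c|c|c}
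&\ep=1&\ep=-1\\\hline
\phi_s^\sigma&1-q^2x\rho^{-1}&1+x\rho\\
\phi_{s+r}^\sigma&\rho-q^2x&\rho+x\\
\psi_s^\sigma&\rho-q^2x&\rho^{-1}+x\\
\psi_{s+r}^\sigma&1-q^2x\rho^{-1}&1+x\rho^{-1}\\
\kappa^\sigma&(1-x\rho)(1-q^2x\rho^{-1})&1-x^2\\
\delta^\sigma&q^4x^2-1&-(1+x\rho)(1+q^2x\rho^{-1})
\end{array}$$
Observe that $\kappa^\sigma$ is central and independent of the base. Changing
$\sigma$ inverts $\rho$, and in both columns we read off
\begin{equation}\label{four}
\begin{aligned}
\kappa^\sigma&=\phi_s^\sigma-x\phi_{s+r}^\sigma
 =\psi_{s+r}^\sigma-x\psi_s^\sigma,\\
\delta^\sigma-\delta^{-\sigma}&=(1-q^2)(\psi_{s+r}^\sigma-\phi_s^\sigma),\\
\kappa^\sigma-\kappa^{-\sigma}&=(1-q^2)x(\psi_s^{-\sigma}-\phi_{s+r}^\sigma),\\
-\delta^{-\sigma}&=\psi_{s+r}^\sigma+q^2x\psi_s^{-\sigma}
 =\phi_s^{-\sigma}+q^2x\phi_{s+r}^\sigma.
\end{aligned}
\end{equation}

We define square matrices $K(s)$ indexed by $*,s,\dots,s+r-1$, and we write
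$K'(s)=\Delta_{s+1}K(s+1)\Delta_{s+1}^{-1}$. With base $s$ and
$\sigma=\sigma_s$, the entries of $K=K(s)$ are
\begin{gather}
K_{**}=\kappa^\sigma,\quad K_{k*}=\phi_k^\sigma,\quad
K_{*k}=(1-q^2)x\psi_k^\sigma\qquad(k\ge s),\label{K1}\\
K_{ss}=\delta^\sigma,\quad K_{ks}=q\phi_k^{-\sigma}-\phi_k^\sigma,\quad
K_{sk}=qx(\psi_k^{-\sigma}-q\psi_k^\sigma)\qquad(k>s),\label{K2}
\end{gather}
and $K_{kl}(s)=K'_{kl}(s)$ for $k,l>s$. The last rule is not circular. For
$k,l\in\{s+1,\dots,s+r\}$ and $j=\min(k,l)$ it gives
\begin{equation}\label{transport}
K'_{kl}(s)=VK_{kl}(j)V^{-1},\qquad V=\prod_{s<e\le j}y_e^{\bn_e},
\end{equation}
and $K_{kl}(j)$ is given by Eq.~\eqref{K2}.

\begin{lem}\label{Kprime}
With base $s$ and $\sigma=\sigma_{s+1}$, the row and the column $*$ of
$K'=K'(s)$ are given by Eq.~\eqref{K1}. Moreover
$K'_{s+r,s+r}=\delta^{-\sigma}$, and for $s<k<s+r$,
\begin{equation}\label{K3}
K'_{s+r,k}=q\psi_k^{-\sigma}-\psi_k^\sigma,\qquad
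K'_{k,s+r}=qx(\phi_k^{-\sigma}-q\phi_k^\sigma).
\end{equation}
\end{lem}
\begin{proof}
The first claim follows from $y_{s+1}Y_{s+1,k}=Y_{s,k}$ and its inverse.

Let $s<k<s+r$, and put $f(Z)=qZ-Z^{-1}$. Since $\omega=-q$,
$$f(\iota(Z))=f(Z),\qquad qZ^{-\sigma_e}-Z^{\sigma_e}=f(\omega^{-\bn_e}Z).$$
By Eq.~\eqref{K2} with base $k$,
$$K_{s+r,k}(k)=f(Z_1)+\theta xf(Z_2),\qquad
K_{k,s+r}(k)=-qx\bigl(f(Z_2)+\theta xf(Z_1)\bigr),$$
where $Z_1=\omega^{-\bn_k}Y_{k,s+r}$ and $Z_2=\omega^{-\bn_k}Y_{k,s}$. The
right sides of Eq.~\eqref{K3} are the same two expressions in
$Z_1'=\omega^{-\bn_{s+1}}Y_{k-r,s}$ and $Z_2'=\omega^{-\bn_{s+1}}Y_{k,s}$.

Take $j=k$ in Eq.~\eqref{transport} and put $g=\sum_{s<e\le j}\bn_eg_e$. Then
$g(k)=\bn_k$, $g(s)=\bn_{s+1}$ and $g(s+r)=\ep\bn_{s+1}$. Lemma~\ref{alg}
gives $VZ_2V^{-1}=Z_2'$ and $VZ_1V^{-1}=\omega^{-\ep\bn_{s+1}}Y_{k,s+r}$. The
latter is $Z_1'$ if $\ep=1$, and $\iota(Z_1')$ if $\ep=-1$. This proves
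Eq.~\eqref{K3}.

Finally take $j=s+r$. If $\ep=1$, then $\delta^\sigma$ is a scalar independent
of $\sigma$, and we are done. Let $\ep=-1$, $Z=Y_{s+r,s+2r}=Y_{s+r,s}$ and
$f_0(Z)=-(1+q^2x^2)-x(q^2Z+Z^{-1})$. Then $K_{jj}(j)=f_0(q^{-2\bn_j}Z)$. Now
$g(s+r)=-g(s)=\bn_j-\bn_{s+1}$, so conjugation by $V$ turns this entry into
$f_0(q^{-2\bn_{s+1}}Z)$. That is $\delta^{-\sigma}$ with base $s$.
\end{proof}

\begin{lem}\label{refl}
For every $s$ we have $\kappa^{+}A(s)=K(s)B(s)$.
\end{lem}
\begin{proof}
Let $s\ge\alpha_1$. Then $\sigma_s=1$, $B(s)=(1,0,\dots,0)^T$, $A_*(s)=1$ and
$A_k(s)=\sum_{p\ge0}x^pY_{s,k+pr}$. By Lemma~\ref{alg} this sum is
$\phi_k^+/\kappa^+$, so the claim holds for such $s$. By Eq.~\eqref{rec} and
descending induction, it remains to prove
$$L_\eta K'(s)=K(s)M_\eta,\qquad\eta=\eta_s.$$
Recall that $\sigma_s=(-1)^\eta\sigma_{s+1}$. The entries $(k,l)$ with
$s<k,l<s+r$ agree by definition. For $s<k<s+r$, the other entries in row $k$
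and column $k$ require
$$q^\eta(K'_{k*},K'_{k,s+r})=(K_{k*},K_{ks})M_\eta,\qquad
L_\eta\binom{K'_{*k}}{K'_{s+r,k}}=q^\eta\binom{K_{*k}}{K_{sk}},$$
with the $2\times2$ matrices above. After substituting Eqs.~\eqref{K1},
\eqref{K2} and \eqref{K3}, these hold identically in $\phi_k^{\pm}$ and
$\psi_k^{\pm}$. The remaining $2\times2$ block amounts to the first two lines
of Eq.~\eqref{four} if $\eta=0$, and to the last two if $\eta=1$.
\end{proof}

\begin{prop}\label{one}
Let $H(x)=W(T(x)\emptyset)$. Then $W(T(x)\alpha)=H(x)W(T^*(x)\alpha)$.
\end{prop}
\begin{proof}
Fix $m$, work modulo $x^m$, and choose $s\le-\ell(\alpha)-(m+1)r$. Put
$O_s=\prod_{e>s}y_e^{n_e(\emptyset)}$. A rightward jump starting to the left of
$s$ has value $0$ modulo $x^m$, and all leftward jumps lie in
$[-\ell(\alpha),\infty)$. Hence
$$A_*(s)\equiv O_sW(T(x)\alpha),\qquad B_*(s)=O_sW(T^*(x)\alpha).$$
In $B_k(s)$, an unfinished jump with $p<m$ uses only sites less than
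$-\ell(\alpha)$. There $\alpha$ agrees with $\emptyset$, and no other leftward
jump can meet it. So $B_k(s)\equiv c_kW(T^*(x)\alpha)$, where $c_k$ depends
only on $k$, $s$ and $m$. Row $*$ of Lemma~\ref{refl} now gives
$W(T(x)\alpha)\equiv c\,W(T^*(x)\alpha)$, where $c$ depends only on $s$ and
$m$. The same $s$ may be used for the empty partition, so $c\equiv H(x)$.
\end{proof}

\subsection{The empty partition}

\begin{lem}\label{hook}
We have $H(x)=H_1(x)H_2(x)$, where
$$H_1=\begin{cases}\dfrac{1-q^2ax}{1-ax},&\ep=1,\\[2ex]
\dfrac{1-q^2x^2}{1-x^2},&\ep=-1,\end{cases}\qquad
H_2=\begin{cases}\dfrac{1+q^{r-1}bx}{1+q^{r+1}bx},&\bep=1,\\[2ex]
\dfrac{1-q^{2r}x^2}{1-q^{2r+2}x^2},&\bep=-1.\end{cases}$$
In particular $H(x)$ is central.
\end{lem}
\begin{proof}
In this proof $n_e=n_e(\emptyset)$. Any two rightward jumps of $\emptyset$
meet. Fix $m\ge1$. For $1\le j\le mr$ and $k=mr-j$, the jump $[-j,k]$ produces
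the hook $\lambda^j=(k+1,1^{j-1})$. So the coefficient of $x^m$ in $H$ is
$(1-q^2)\sum_j\tau_j$, where
$$\tau_j=q^{j-1}\omega^{\lfloor(j-1)/r\rfloor}W(\lambda^j).$$
Let $j<mr$, $O=\prod_{e>-j}y_e^{n_e}$ and $V=\prod_{-j<e<k}y_e^{\bn_e}$. Then
$$W(\lambda^j)=O^{-1}Vy_k,\qquad W(\lambda^{j+1})=O^{-1}y_{-j}^{(-1)^j}V.$$
By Eq.~\eqref{rel} and the identity $n_{e-1}-n_{e+1}=[e=0]$, we have
$y_{-j}V=\omega^\nu Vy_{-j}$ with
$$\nu=\bn_{1-j}-\ep^m\bn_{k-1}+\sum_{p=1}^{m-1}\ep^p(n_{pr-j-1}-n_{pr-j+1})
=[j\text{ odd}]-\ep^m+\chi(j).$$
Suppose $(-1)^j=\ep^m$. We have $y_{-j}=y_k$ if $\ep^m=1$, and
$y_{-j}^{-1}=\omega y_k$ if $\ep^m=-1$. In both cases
$W(\lambda^{j+1})=\omega^{\ep^m\chi(j)-1}W(\lambda^j)$. Therefore
$\tau_{j+1}=-q^2\tau_j$ if $\chi(j)=\ep^m$, and $\tau_{j+1}=-\tau_j$ otherwise.

Pair $j$ with $j+1$ whenever $(-1)^j=\ep^m$. Three kinds of terms survive:
$\tau_1$ if $\ep^m=1$; $\tau_{mr}$ if $\bep^m=1$; and $(1-q^2)\tau_{pr}$ for
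$0<p<m$ with $\bep^p=\ep^{m-p}=1$. In the first case
$\tau_1=Y_{-1,mr-1}=Y_{0,mr}$, and in general
$W(\lambda^{pr})=W((1^{pr}))Y_{0,(m-p)r}$. Thus $H(x)$ equals
$$\Bigl(1+(1-q^2)\sum_{\substack{p\ge1\\\bep^p=1}}
q^{pr-1}\omega^{p-1}W((1^{pr}))x^p\Bigr)
\Bigl(1+(1-q^2)\sum_{\substack{p\ge1\\\ep^p=1}}Y_{0,pr}x^p\Bigr).$$
By Lemmas~\ref{alg} and \ref{col} both series are geometric, and the two
factors are $H_2$ and $H_1$.
\end{proof}

\subsection{The weighted sum of ribbon tableaux}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend scalars to $\Q(q)$ and put $Q_k=q^{2k}$. Then
$T(x)=\exp\sum_k(1-Q_k)P_kx^k/k$. By Eq.~\eqref{heis},
$$T^*(x)T(x')=\Pi(xx')T(x')T^*(x),\qquad
\log\Pi(u)=\sum_{k\ge1}(1-Q_k)(1-Q_k^r)\frac{u^k}k.$$
Apply Proposition~\ref{one} to the leftmost factor of $T(x_1)\cdots T(x_n)$,
move the resulting $T^*(x_1)$ to the right, and repeat. Since $H$ is central,
we get
\begin{equation}\label{many}
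W\bigl(T(x_1)\cdots T(x_n)\alpha\bigr)=\prod_iH(x_i)\prod_{i<j}\Pi(x_ix_j)\;
W\bigl(T^*(x_1)\cdots T^*(x_n)\alpha\bigr).
\end{equation}
The automorphism $p_k\mapsto(1-Q_k)p_k$ of the ring of symmetric functions
takes $\prod U(x_i)$ to $\prod T(x_i)$. It therefore suffices to show that it
takes $\Omega$ to the product in Eq.~\eqref{many}. Put
$c_k=a^k-(-q^{r-1}b)^k$. Since
$\ep\sum_{h<r}(-Q_k)^h=(\ep-\bep Q_k^r)/(1+Q_k)$, we have
$$\log\Omega=\sum_{k\ge1}\frac1k\left(c_kp_k+\frac{1-Q_k^r}{1-Q_k}\,\frac{p_k^2}2
-\frac{\ep-\bep Q_k^r}{1+Q_k}\,\frac{p_{2k}}2\right).$$
Its image is
$$\sum_{k\ge1}\frac{1-Q_k}k\left((1-Q_k^r)\frac{p_k^2-p_{2k}}2+c_kp_k
+\bigl([\ep=-1]-[\bep=-1]Q_k^r\bigr)p_{2k}\right).$$
The first term gives $\sum_{i<j}\log\Pi(x_ix_j)$. By Lemma~\ref{hook} the other
two give $\sum_i\log H(x_i)$.
\end{proof}

Setting $p_1=t$ and $p_k=0$ for $k\ge2$ retains the standard tableaux.

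\begin{cor}\label{std}
For every $r\ge2$, $\ep\in\{1,-1\}$ and partition $\alpha$,
\begin{multline*}
\sum_{n\ge0}\frac{t^n}{n!}\sum_{\la\vdash rn}W(\lambda)f_r^{\la}(q)\\
=\exp\left((a+q^{r-1}b)t+\frac{1-q^{2r}}{1-q^2}\,\frac{t^2}2\right)
\sum_{n\ge0}\frac{t^n}{n!}\sum_{\am\vdash rn}W(\mu)f_r^{\am}(q).
\end{multline*}
\end{cor}

For $r=2$ and $\ep=1$, the elements $a=y_0y_1$ and $b=y_0y_1^{-1}$ are
independent commuting variables. A horizontal domino in row $i$ multiplies $W$
by $a^{(-1)^{i-1}}$, and a vertical domino in column $j$ multiplies it by
$b^{(-1)^{j-1}}$. The same is true of Kim's weight $w$, so this case is
Eq.~\eqref{kim1}.

\section{Sign-imbalance formulas for all sizes}\label{si}

\subsection{Skew shapes of even size}
We use the sign convention of \cite{LamS,Kim}. For a partition $\alpha$ put
$S_i=(-1)^{\alpha_{i+1}+\alpha_{i+2}+\cdots}$. Let $\sU\alpha$ be the sum of
the partitions obtained by adding one cell, with sign $S_i$ if the cell is in
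row $i$. For $\la\vdash n$, the number $I_{\la}$ is the coefficient of
$\lambda$ in $\sU^n\alpha$.

If $q^2=-1$ and $\lm\vdash2n$, then $f_2^{\lm}(q)=q^{n-h(\lm)}I_{\lm}$
\cite[Lemma 4.4]{Kim}. With $r=2$ and $\ep=1$, this turns Corollary~\ref{std}
into Eq.~\eqref{kim2}, as in \cite{Kim}. With $\ep=-1$ we have $a=b=0$, and we
obtain a second formula, in which $y_1y_2=-y_2y_1$.

\begin{cor}
Let $r=2$, $\ep=-1$ and $q^2=-1$. For every $\alpha$ and $n\ge0$,
$$\sum_{\la\vdash2n}q^{-h(\la)}I_{\la}W(\lambda)
=\sum_{\am\vdash2n}q^{-h(\am)}I_{\am}W(\mu).$$
\end{cor}

\subsection{Skew shapes of odd size}
Let $\sD\alpha$ be the sum of the partitions obtained by removing one cell,
with sign $(-1)^{i-1}S_i$ if the cell is in row $i$. Write $\sD=\sD_0+\sD_1$
according to the parity of the content of that cell. Signed operators of this
kind are due to Stanley \cite{St} and Lam \cite{LamS}. With
$\wt(\lambda)=x^{v(\lambda)}y^{h(\lambda)}z^{d(\lambda)}$ we have
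$$\wt(\sU^n\alpha)=F_n^\alpha\,\wt(\alpha),\qquad
\wt(\sD^n\alpha)=F_{-n}^\alpha\,\wt(\alpha).$$
Let $\xi_\alpha=1$ if $|\alpha|$ is even, and $\xi_\alpha=x+y+xyz$ if
$|\alpha|$ is odd.

\begin{lem}\label{cell}
Let $\tilde\sD=xy\sD_1-xyz\sD_0$. Then
$\wt(\sU\alpha)=\xi_\alpha\wt(\alpha)+\wt(\tilde\sD\alpha)$.
\end{lem}
\begin{proof}
Let $w_{i,j}\in\{1,x,y,xyz\}$ be the factor of $\wt$ coming from the cell
$(i,j)$. Then $w_{i,j}w_{i+1,j+1}$ is $xy$ for odd content and $xyz$ for even
content. After division by $\wt(\alpha)$, an addable cell in row $i$
contributes $S_iw_{i,\alpha_i+1}$ to $\wt(\sU\alpha)$, and a removable cell in
row $i$ contributes $S_{i-1}w_{i+1,\alpha_i+1}$ to $\wt(\tilde\sD\alpha)$.

If $\alpha_i=\alpha_{i+1}$, then row $i+1$ has no addable cell and row $i$ has
no removable cell, but the two expressions for these rows are equal. So, with
$l=\ell(\alpha)$,
$$\frac{\wt(\sU\alpha)-\wt(\tilde\sD\alpha)}{\wt(\alpha)}
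=w_{l+1,1}+\sum_{i=1}^l(S_iw_{i,\alpha_i+1}-S_{i-1}w_{i+1,\alpha_i+1}).$$
Put $m=(1+x+y+xyz)/2$. For either parity of $\alpha_i$, the summand equals
$S_{i-1}(w_{i,1}-m)-S_i(w_{i+1,1}-m)$. The right side thus telescopes to
$S_0(1-m)+m=\xi_\alpha$.
\end{proof}

For $\am$ of odd size, let $\zeta(\am)=xy$ if most of its cells have odd
content, and $\zeta(\am)=-xyz$ otherwise. Put
$$\tilde F_{-2n-1}^\alpha=\sum_{\am\vdash2n+1}\zeta(\am)
(-x)^{-v(\am)}y^{-h(\am)}z^{-d(\am)}I_{\am}.$$

\begin{thm}\label{odd}
For every partition $\alpha$,
$$\sum_{n\ge0}F_{2n+1}^\alpha\frac{t^n}{n!}=e^{(x+y)t}\sum_{n\ge0}
\bigl(\xi_\alpha F_{-2n}^\alpha+\tilde F_{-2n-1}^\alpha\bigr)
\frac{(x^2y^2zt)^n}{n!}.$$
\end{thm}
\begin{proof}
If two steps in different rows can be made in either order, the two orders have
opposite signs. Hence $\sU^2$ only adds dominoes, $\sD^2$ only removes
dominoes, and $\sD\sU+\sU\sD$ is diagonal. Its entry at $\alpha$ is the sum of
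$(-1)^{i-1}$ over the addable and the removable cells $(i,j)$. This sum is $1$,
since a removable cell cancels the addable cell in the next row. So $\sD$
commutes with $\sU^2$. A domino has one cell of each content parity, so $\sD_0$
and $\sD_1$ separately commute with $\sU^2$.

Eq.~\eqref{kim2} says that
$\wt\circ e^{t\sU^2}=e^{(x+y)t}\,\wt\circ e^{x^2y^2zt\sD^2}$. With
Lemma~\ref{cell} we get
$$\wt(\sU e^{t\sU^2}\alpha)=\wt\bigl(e^{t\sU^2}(\xi_\alpha+\tilde\sD)\alpha\bigr)
=e^{(x+y)t}\,\wt\bigl(e^{x^2y^2zt\sD^2}(\xi_\alpha+\tilde\sD)\alpha\bigr).$$
Finally, $\sD^{2n}\sD_j\alpha$ is the part of $\sD^{2n+1}\alpha$ in which most
removed cells have content congruent to $j$ modulo $2$. Thus
$\wt(\sD^{2n}\tilde\sD\alpha)=\tilde F_{-2n-1}^\alpha\wt(\alpha)$.
\end{proof}

\begin{example}
For $\alpha=(2,2)$ we have $F_0^\alpha=\tilde F_{-1}^\alpha=1$,
$x^2y^2zF_{-2}^\alpha=x+y$ and $\tilde F_{-3}^\alpha=F_{-4}^\alpha=0$. Hence
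$F_{2n+1}^{(2,2)}=(n+2)(x+y)^n$.
\end{example}

\section{Classifying the weights}\label{opt}

\subsection{Statistics that are sums over cells}
Let $\gamma$ be a real function on cells. For a finite set $R$ of cells, let
$\gamma(R)$ be the sum of its values. The statistics $|\lambda|$, $v$, $h$ and
$d$ have this form. Call $\gamma$ \emph{admissible} if there are
$c_\lambda\in\pm q^{\Z}$ such that $w(\lambda)=c_\lambda z^{\gamma(\lambda)}$
satisfies
\begin{equation}\label{first}
w(P_1\alpha)=Cw(\alpha)+z^\vartheta w(P_1^*\alpha)\qquad\text{for all }\alpha,
\end{equation}
where $\vartheta\in\R$ and $C\in\Z[q^{\pm1}][z^\R]$ do not depend on $\alpha$.
Since $P_1=\sum_su_s$, this asks only for the degree one part of an identity
such as Eq.~\eqref{kim1}, with a rescaling of $t$ allowed as in
Eq.~\eqref{kim2}.

\begin{thm}\label{class}
The function $\gamma$ is admissible if and only if
$$\gamma(i,j)=\gamma_0(j-i)+(-1)^{i-1}\gamma_1(j-i),$$
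where $\gamma_0(e+r)=\gamma_0(e)$ and $\gamma_1(e+r)=\ep\gamma_1(e)$ for all
$e$ and some fixed $\ep\in\{1,-1\}$. If $r\ge3$ and $\gamma_1\ne0$, then the
$c_\lambda$ cannot all have the same sign.
\end{thm}

The sum of $\gamma_0$ is the same on every $r$-ribbon, so $\gamma_0$ only
rescales $X$. The terms $\gamma_1$ are exactly the statistics recorded by $W$.

\begin{proof}
Suppose $\gamma$ has this form. We may assume $\gamma_0=0$. Grade $\A$ by
$\deg y_e=\gamma_1(e)$, so that $\deg W(\lambda)=\gamma(\lambda)$. The nonzero
elements among $a,b$ have linearly independent exponent vectors in $\Z^r$. So
$\A$ has a basis of monomials, each a standard monomial times an element of
$\pm q^\Z$, that contains $1$ and is permuted by multiplication by these
elements. Let $\pi$ be the linear map sending each basis element $Z$ to
$z^{\deg Z}$. Then $\pi(aZ)=\pi(a)\pi(Z)$ and $\pi(bZ)=\pi(b)\pi(Z)$. Hence
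$w=\pi\circ W$ satisfies all of Theorem~\ref{main}, with $\pi(a),\pi(b)$ for
$a,b$. In particular it satisfies Eq.~\eqref{first}.

Conversely, let $\gamma$ be admissible. By subtracting $\vartheta/(2r)$ from
$\gamma$ we may assume $\vartheta=0$. Put $q=1$ in Eq.~\eqref{first} and reduce
modulo $2$. We find that
$$\Sigma(\alpha)=\sum_{R\text{ addable}}z^{\gamma(R)}
-\sum_{R\text{ removable}}z^{-\gamma(R)}$$
is independent of $\alpha$ modulo $2$, where $R$ runs over $r$-ribbons. Write
$\Sigma=\sum_s\Sigma_s$, where $\Sigma_s$ is the term, possibly zero, of the
move between $s$ and $s+r$. It depends only on $N_s,\dots,N_{s+r+1}$.

\emph{Step 1.} Let $R$ be any $r$-ribbon, with contents $s+1,\dots,s+r$. Choose
$\alpha$ from which $R$ is removable and which has $\eta_{s-1}=1$ and
$\eta_{s+r+1}=0$. This is possible because the beads beyond $s+r$ and the empty
sites before $s$ can be placed far away. Then $\alpha$ has addable cells of
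contents $s$ and $s+r+1$. Sum $\Sigma$ over the four partitions obtained by
adding a subset of these two cells. Only $\Sigma_s$ depends on both, so all
other terms cancel modulo $2$. What remains is
$z^{-\gamma(R)}+z^{\gamma(R+(1,1))}$, and this must vanish.

Thus $\gamma_0(i,j)=\frac12(\gamma(i,j)+\gamma(i+1,j+1))$ has sum zero on every
$r$-ribbon. It therefore takes equal values at the two ends of every
$(r+1)$-ribbon, which gives
$\gamma_0(i,j)=\gamma_0(i,j+r)=\gamma_0(i+1,j+1)$. So $\gamma_0$ depends only
on $j-i$ modulo $r$, and $\gamma-\gamma_0=(-1)^{i-1}\gamma_1(j-i)$ for some
function $\gamma_1$. The first cell of content $e$ outside $\alpha$ lies in row
$N_e+1$. Hence
\begin{equation}\label{Sig}
\Sigma_s=(\eta_s-\eta_{s+r})\,z^{\sum_{s<e\le s+r}\sigma_e\gamma_1(e)}.
\end{equation}

\emph{Step 2.} We continue to work modulo $2$. Choose $\Lambda_k$ with
$\Lambda_k-\Lambda_{k-1}=\gamma_1(k)$, and put
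$\beta_k=\Lambda_{k+r}-\Lambda_k$. Consider partitions with exactly two beads
$l<k$ well inside an arbitrarily long interval of sites. Keep the other beads
fixed, with an even number of them to the right of the interval. The four terms
of $\Sigma$ that move $l$ or $k$ must have a constant sum. For $k-l>r$ this sum
is
$$(z^{\beta_k}+z^{-\beta_{k-r}})+(z^{-\beta_l}+z^{\beta_{l-r}}).$$
So $z^{\beta_k}+z^{-\beta_{k-r}}$ is independent of $k$. If it is zero, then
$\beta_k=-\beta_{k-r}$ for all $k$. If not, then $\beta$ is bounded and
$\beta_k-\beta_{k-r}$ is constant, so $\beta_k=\beta_{k-r}\ne0$ for all $k$. In
both cases the constant sum is zero. Computing it for $0<k-l<r$ gives
\begin{equation}\label{two}
z^{\beta_k}+z^{\beta_{l-r}}
=z^{2(\Lambda_l-\Lambda_k)}(z^{\beta_l}+z^{\beta_{k-r}}).
\end{equation}

Suppose $\beta_k=\beta_{k-r}\ne0$ for all $k$. If $\beta_l\ne\beta_k$ for some
$l<k<l+r$, then Eq.~\eqref{two} for $(l,k)$ and $(k,l+r)$ gives
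$\Lambda_l=\Lambda_k=\Lambda_{l+r}$, contrary to $\beta_l\ne0$. So $\beta$ is
constant, that is, $\gamma_1(e+r)=\gamma_1(e)$.

Suppose $\beta_k=-\beta_{k-r}$ for all $k$. Then
$\Gamma_k=\Lambda_k+\Lambda_{k+r}$ has period $r$, and Eq.~\eqref{two} becomes
$(z^{\beta_k}+z^{-\beta_l})(1+z^{\Gamma_l-\Gamma_k})=0$. If $\Gamma$ is
constant, then $\gamma_1(e+r)=-\gamma_1(e)$. Otherwise every $l$ has some $k$
with $l<k<l+r$ and $\Gamma_k\ne\Gamma_l$. Then
$\beta_l=-\beta_k=\beta_{l+r}=-\beta_l$. So $\beta=0$, and again
$\gamma_1(e+r)=\gamma_1(e)$.

\emph{Step 3.} If all $c_\lambda$ have the same sign, then $\Sigma$ is constant
over $\Z$. Take $\alpha$ with addable cells of contents $s$ and $s+r$, and form
the alternating sum of $\Sigma$ over the four ways of adding a subset of them.
Only $\Sigma_{s-1}$ and $\Sigma_s$ contribute. With $\sigma=\sigma_{s+1}$ and
$\sigma'=\sigma_{s+r-1}$, Eq.~\eqref{Sig} gives
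$$z^{\sigma'\gamma_1(s+r)}-z^{-\sigma'\gamma_1(s+r)}
=z^{\sigma\gamma_1(s)}-z^{-\sigma\gamma_1(s)}.$$
Hence $\gamma_1(s)=\sigma\sigma'\gamma_1(s+r)$. For $r\ge3$ the sign
$\sigma\sigma'=(-1)^{\eta_{s+1}+\cdots+\eta_{s+r-2}}$ can be chosen freely, so
$\gamma_1=0$.
\end{proof}

\subsection{Other statistics}
The exponent in Eq.~\eqref{kim1} has one free parameter for each height of a
domino. For longer ribbons no statistics of any kind achieve this.

\begin{prop}\label{nogo}
Let $r\ge3$ and $C=z_0+\cdots+z_{r-1}$. There is no function $w$ such that
$w(\emptyset)=1$, every $w(\lambda)$ is a $\Q(q)$-multiple of a Laurent
monomial in the $z_h$, and $w(P_1\alpha)=Cw(\alpha)+w(P_1^*\alpha)$ for all
$\alpha$.
\end{prop}
\begin{proof}
Let $\nu_h=(r-h,1^h)$. By the equation for $\emptyset$ we may number the
variables so that $q^hw(\nu_h)=z_h$. Then $w(P_1\nu_h)=q^{-h}z_hC+q^h$ has
$r+1$ distinct monomials. Since $\nu_h$ has exactly $r+1$ addable ribbons, each
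accounts for one of these terms. The partition $\lambda=(r,r-1,1)$ is obtained
from both $\nu_0$ and $\nu_2$ by adding a ribbon of height $1$. So
$qw(\lambda)$ is a term of both $z_0C+1$ and $q^{-2}z_2C+q^2$. These have no
term in common.
\end{proof}

On the other hand, one parameter is possible without signs. Let
$m_e(\lambda)\in\{0,1\}$ be the parity of
$\eta_e+\eta_{e+r}+\eta_{e+2r}+\cdots$. Call a site $e$ a \emph{gap} if
$m_e=m_{e+r}=1$. Let $o(\lambda)$ be the number of gaps; it is the number of
odd columns in the $r$-quotient of $\lambda$. With $\tilde\lambda$ the $r$-core
of $\lambda$, put
$$c(\lambda)=\sum_{0<f-e<r}\bigl(m_e(\lambda)m_f(\lambda)
-m_e(\tilde\lambda)m_f(\tilde\lambda)\bigr).$$

\begin{prop}\label{pos}
Let $w(\lambda)=z^{o(\lambda)}q^{c(\lambda)}$. For every $\alpha$,
$$\sum_\lambda w(\lambda)G_{\la}=\prod_{h=0}^{r-1}\Bigl(\prod_i\frac1{1-q^{2h}zx_i}
\prod_{i<j}\frac1{1-q^{2h}x_ix_j}\Bigr)\sum_\mu w(\mu)G_{\am}.$$
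\end{prop}
\begin{proof}
Let $E(\lambda)=[o(\lambda)=0]\,q^{c(\lambda)}$. In each residue class modulo
$r$, pair the beads consecutively from the right. The gaps are the sites of the
class lying between two paired beads. Exactly one term of $U(x)\lambda$ has no
gaps: the left bead of each pair moves up to its partner, and the gaps are
filled from left to right. Likewise exactly one term of $U^*(x)\lambda$ has no
gaps, and there they are filled from right to left.

In both cases each step moves a bead between some $e-r$ and $e$, with no gap
strictly between them, and changes only $m_e$, from $1$ to $0$. Its height is
therefore $\sum_{e-r<j<e}(m_j+m_{j+r})$, which is the decrease in $c$. Hence
$$E(U(x)\lambda)=x^{o(\lambda)}q^{c(\lambda)}=E(U^*(x)\lambda).$$
So $w=E\circ U^*(z)$, and Eq.~\eqref{cauchy} gives
$w\circ U(x)=\prod_h(1-q^{2h}zx)^{-1}\,w\circ U^*(x)$. This is the claim in one
variable. The general case follows from Eq.~\eqref{cauchy} by the argument used
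for Eq.~\eqref{many}.
\end{proof}

\begin{remark}
The same identity holds for $w=1$ if $1-q^{2h}zx_i$ is replaced by $1-q^hx_i$.
Indeed, its case of one variable is the $(\alpha,\alpha)$ entry of
Eq.~\eqref{cauchy}, with $q^2$ renamed $q$. We regard this unweighted identity
as implicit in \cite{KMS,LamR,vL}.
\end{remark}

\end{document}
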